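\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Nonlinear Steady-State Hall Transport with Interactions, Disorder, and Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a maximum entropy state for a Hall bar of weakly interacting
electrons, with arbitrary edges and with any disorder that leaves a spectral
gap. The constraints are dressed charges, one for each line parallel to the
current. We prove that the state is almost stationary, and that its Hall
conductance differs from $\nu e^2/h$ by terms exponentially small in the
inverse temperature, in the inverse Hall field, and in the distance from the
edges to the potential drop. The Hall voltage may exceed the gap by any factor.
\end{abstract}
\maketitle

Precision measurements of the integer quantum Hall effect use Hall voltages
many times larger than the gap. Johnson and Heinonen \cite{JH} pointed out
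that the usual reservoir argument then predicts no quantization, and proposed
instead to maximize the entropy at fixed current. They obtained a quantized
conductance at large currents for noninteracting electrons in a clean wire
with parabolic subbands. Interactions and disorder have since been treated by
other methods. The strongest results known to us \cite{Wesle,Butterfly} show
that in a Hall field $E$ the current departs from its quantized value by less
than any power of $E$. They concern an infinite, translationally invariant
system at zero temperature.

Here we return to the maximum entropy principle with different constraints.
This allows us to treat together a finite temperature, a finite sample with
edges, disorder, weak interactions, and a voltage of any size. It also gives a
smaller error. The correction due to the field is at most of order $e^{-c/E}$,
the form familiar from Zener tunneling, at a fixed interaction strength. The
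thermal correction is activated, with an energy that can be brought as close
as we like to the distance from the Fermi level to the nearest band by making
the interaction and the field weak enough.

Section I reviews the earlier work and shows why the current constraint has to
be replaced. Section II sets out the approach, states the results, and gives
an example. Section III contains the proofs, and section IV discusses the
meaning of the density matrix and the limits of what has been shown.

\section{Introduction; earlier approaches to high-current quantization}

We use units with $e=\hbar=1$, so that $e^2/h=1/2\pi$. In Ref.~\cite{JH} a
state of subband $n$ and wavenumber $k$ is occupied according to a Fermi
function of $\epsilon_{nk}-\tilde\xi\,\partial_k\epsilon_{nk}-\mu$, where
$\tilde\xi$ is the multiplier that fixes the current. The voltage is the free
energy needed to move an electron from one terminal to the other within this
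family of states. For $\epsilon_{nk}=\epsilon_n+k^2/2m$ the result is
\begin{equation}
\frac IV=\frac1{2\pi}\sum_n\frac1{e^{\beta(\epsilon_n-\tilde\mu)}+1},
\qquad \tilde\mu=\mu+\frac{\tilde\xi^2}{2m}.
\label{JH}
\end{equation}
Numerical work was reported to give quantization for other dispersions as
well. Current constraints were developed further by Bokes, Mera, and Godby
\cite{Bokes}.

The quantization in Eq.~(\ref{JH}) does not, however, hold for general
subbands. Suppose that $j$ subbands are occupied at zero temperature, with
$\mu>\epsilon_n$, and give each its own mass $m_n$. The Fermi points are
$\tilde\xi\pm p_n$, where $p_n^2=\tilde\xi^2+2m_n(\mu-\epsilon_n)$. Their
energies are $\epsilon_n^\pm=\mu+\tilde\xi(\tilde\xi\pm p_n)/m_n$, and
$2\pi I=\sum_n(\epsilon_n^+-\epsilon_n^-)$. Now vary $\tilde\xi$ at fixed
electron number, so that $\sum_n dp_n=0$. With $w_k=\sum_n m_n^k/p_n$ this
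gives $dp_n=\tilde\xi(1-m_nw_0/w_1)\,d\tilde\xi/p_n$. Per unit length,
$j\,d\tilde\xi/2\pi$ electrons pass from left-moving to right-moving states,
at an energy cost
$I\,d\tilde\xi+\sum_n(\epsilon_n^++\epsilon_n^-)\,dp_n/2\pi$. The ratio of
the two is $V$, and so
\begin{equation}
\frac{j}{2\pi}\,\frac VI=1+\tilde\xi^2\,
\frac{w_{-1}-w_0^2/w_1}{\sum_n p_n/m_n}.
\label{masses}
\end{equation}
By the Schwarz inequality the last term is positive unless all the masses are
equal. Even an ideal wire thus acquires a correction of order $I^2$.

A separate line of work starts from the gapped bulk. Klein and Seiler
\cite{KS}, and then Bachmann {\it et al.} \cite{BDFL} with bounds uniform in
the volume, showed that the Kubo formula has no power-law corrections. There
the total voltage is small compared with the gap. Teufel \cite{Teufel}
constructed almost stationary states in a weak field of arbitrary extent.
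Marcelli and Monaco \cite{MM} for free electrons, and Wesle {\it et al.}
\cite{Wesle} for interacting ones, proved that such states carry a current
density $\sigma_HE+O(E^\infty)$. Reference \cite{Butterfly} verifies the gap
hypothesis and the quantization of $\sigma_H$ for weakly interacting
Hofstadter models at any flux. At positive temperature there are exact
relations between edge currents and magnetization \cite{CMT,LMTW}, but these
concern equilibrium.

Exponential estimates are known in other settings. For a Hamiltonian with
integer spectrum, a perturbation of local strength $\epsilon$ can be
transformed into conserving form up to $e^{-c/\epsilon}$
\cite{ADHH,Gallone}. For a general gapped Hamiltonian in two dimensions Yin
and Lucas \cite{YL} obtain $\exp(-\epsilon^{-a})$ with $a<1/3$ (see also
Ref.~\cite{CD} on stretched exponential estimates for driven systems). In
Refs.~\cite{ADHH,Gallone,YL} the whole perturbation is included in $\epsilon$.
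We will need an error that vanishes with the field while the interaction stays
fixed, in bands that have no localized Wannier functions.

\section{Maximum entropy approach with dressed charges}

\subsection{Density matrix}

The electrons live on sites $r=(x,y)$ of the square lattice, with finitely
many orbitals per site. Distances are counted along bonds. Let $h_0$ be a
bounded one-electron Hamiltonian of finite range with no spectrum in
$(-\Delta,\Delta)$. It may contain any magnetic field and any disorder
compatible with this gap. Let $P$ project on its negative energies, and let
$\theta_y$ and $\chi_x$ be the indicator functions of the half planes $y'>y$
and $x'>x$. The Chern number
\begin{equation}
\nu=2\pi i\,{\rm Tr}\,P\big[[P,\theta_y],[P,\chi_x]\big]
\label{chern}
\end{equation}
is an integer independent of $x$ and $y$. This holds without translational
invariance \cite{EGS}.

For a function $f$ write $\hat f=\sum_rf(r)\psi_r^\dagger\psi_r$, and put
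$\Theta_y=\hat\theta_y$ and $\Xi_x=\hat\chi_x$. An operator is {\it neutral}
if it conserves the electron number $N$. The bulk Hamiltonian is
\begin{equation}
H_\infty=H_0+\sum_rW_r+\hat\phi .
\end{equation}
Here $H_0$ is the second quantization of $h_0$. Each interaction term $W_r$ is
Hermitian and neutral, acts within a fixed distance of $r$, and has
$\|W_r\|\le\lambda$. The Hall potential obeys
$|\phi(r)-\phi(r')|\le E|r-r'|$ with $0<E\le\lambda$. Its total variation is
not restricted.

The sample is any finite set of sites $\Lambda$. Its Hamiltonian $H$ is a sum
of neutral terms of bounded range and strength, plus an arbitrary on-site
potential. The {\it depth} $L(r)$ is the largest radius such that the ball
about $r$ lies in $\Lambda$ and $[H,A]=[H_\infty,A]$ for all $A$ in that ball.
We put $L(r)=0$ if there is no such ball. Near the edges, therefore, the
disorder and the interactions need not be weak.

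An insulating bulk prevents charge from crossing a line parallel to the
current. The bare charge $\Theta_y$ above the line is nevertheless not
conserved, because of virtual transitions across the gap. These can be
absorbed in a correction $S_y$, a sum of neutral terms which decay
exponentially away from the line. We construct $S_y$ from $H_\infty$ in
section~\ref{dress}. The dressed charges of the sample are
\begin{equation}
Q_y={\cal E}_\Lambda(\Theta_y+S_y),
\end{equation}
where ${\cal E}_\Lambda$ is the normalized partial trace over sites outside
$\Lambda$, and additive constants are dropped. Dressed charges were used for
gapped ground states in Refs.~\cite{BBDF,KSop}.

We maximize the entropy at fixed $\langle H\rangle$, $\langle N\rangle$, and
$\langle Q_y\rangle$, for the lines in a strip $\Sigma$ given by
$y_-\le y<y_+$. The result is
\begin{equation}
\rho=\frac{e^{-\beta K}}{{\rm Tr}\,e^{-\beta K}},\qquad
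K=H-\mu_-N-\sum_y\xi_yQ_y ,
\label{rho}
\end{equation}
with multipliers $\xi_y$ that vanish outside $\Sigma$. These define a profile
$\mu(y)=\mu_-+\sum_{y'<y}\xi_{y'}$, which equals $\mu_-$ below the strip and a
constant $\mu_+$ above it. We consider all multipliers for which
\begin{equation}
|\mu(y)-\phi(x,y)|\le\lambda\quad\hbox{for all }x,y.
\label{plateau}
\end{equation}
This says that the local Fermi level stays inside the local gap, and it
implies $|\xi_y|\le3\lambda$.

\subsection{Calculating voltages}

We use the definition by work of Ref.~\cite{JH}. A first-order change of
$\rho$ at fixed $\beta$ changes the free energy by
$\mu_-\delta\langle N\rangle+\sum_y\xi_y\,\delta\langle Q_y\rangle$. An
electron added far above the strip raises every $Q_y$ by one, and an electron
added far below it changes none of them. More precisely, the decay of $S_y$
gives
\begin{equation}
\Big[\mu_-N+\sum_y\xi_yQ_y,\ \psi_r^\dagger\Big]
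=\mu_\pm\psi_r^\dagger+O\big(e^{-c\,{\rm dist}(r,\Sigma)}\big)
\label{edge}
\end{equation}
for $r$ above or below $\Sigma$. The work per electron carried from one side
to the other, which is the Hall voltage, is therefore
\begin{equation}
V=\mu_+-\mu_-=\sum_y\xi_y .
\end{equation}

\subsection{Current and lifetime}

The total current through the cross section at $x$, edges included, is
$I_x=\langle i[H,\Xi_x]\rangle$. Our result is the following.

{\it Fix any energy $g$ with $0<g<\Delta$. There are positive constants
$\lambda_0$, $c$, and $C$ such that, for $\lambda\le\lambda_0$ and every
$\beta$, the state (\ref{rho}) with multipliers obeying (\ref{plateau})
satisfies
\begin{equation}
\Big|I_x-\frac{\nu}{2\pi}V\Big|\le C\sum_y|\xi_y|\,\eta(x,y),\qquad
\eta(r)=e^{-\beta g}+e^{-c/E}+e^{-cL(r)} .
\label{main}
\end{equation}
Moreover, let $A$ act within a fixed distance of $r$, with $\|A\|\le1$. Put
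$A(t)=e^{iHt}Ae^{-iHt}$ and $L'(r)=\max\{L(r),{\rm dist}(r,\Sigma)\}$. Then for
$|t|\le cL'(r)$,
\begin{equation}
|\langle A(t)\rangle-\langle A\rangle|\le C|t|(1+|t|)^3
\big(e^{-c\beta}+e^{-c/E}+e^{-cL'(r)}\big).
\label{life}
\end{equation}
The constants depend only on $g$, $\Delta$, the number of orbitals, and the
bounds on ranges and strengths. They do not depend on $\Lambda$, $V$, $E$, or
$\beta$.}

Since the bounds are uniform in $\beta$, they include zero temperature. When
the strip runs through the interior of a bar, $L'(r)$ is small only near the
two ends, where $\Sigma$ meets the boundary. These are the places at which a
source and a drain would have to supply and remove the current. Everywhere
else, including the edges, the state is almost stationary.

\subsection{Example}

Take for $h_0$ the Hofstadter Hamiltonian at any flux, with the Fermi level in
a gap, and add a random potential smaller than the distance from the Fermi
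level to the bands. Let $W_r$ be a weak nearest-neighbor repulsion. Suppose
that $\phi=\mu$ rises with slope $E$ across a strip of width $w$, so that
$V=Ew$. If at the cross section $x$ the strip lies at depth at least $L$,
Eq.~(\ref{main}) becomes
\begin{equation}
\frac{I_x}{V}=\frac{e^2}{h}
\Big[\nu+O\big(e^{-\beta g}+e^{-c/E}+e^{-cL}\big)\Big].
\label{example}
\end{equation}
By widening the strip we can make $V/\Delta$ as large as we please without
changing the error. If instead the field fills a long bar out to its edges,
the sum over $y$ replaces $e^{-cL}$ by $1/w$. Letting $w\to\infty$ at zero
temperature then gives a current per unit width
$(E/2\pi)[\nu+O(e^{-c/E})]$, in place of the $O(E^\infty)$ error of
Refs.~\cite{Wesle,Butterfly}.

\section{Derivation}

We first transform $H_\infty$ so that, up to an exponentially small remainder,
it cannot create excitations out of the Fermi sea. Next we show that $\rho$
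contains few of the transformed excitations in the bulk. The current is then
expressed through operators in the bulk, whose values in the transformed sea
can be found exactly. The constants $c$ and $C$ may change from line to line,
and $\lambda_0$ is chosen last.

\subsection{Locality}

The partial trace ${\cal E}_X$ does not increase norms, preserves neutrality,
and obeys ${\cal E}_X(B'AB)=B'{\cal E}_X(A)B$ for $B,B'$ supported in $X$
\cite{AM}. We extend the state to the plane by
$\langle A\rangle={\rm Tr}(\rho\,{\cal E}_\Lambda A)$. Then for $B,B'$ in the
sample,
\begin{equation}
\langle B'[{\cal E}_\Lambda S_y,B]\rangle=\langle B'[S_y,B]\rangle .
\label{drop}
\end{equation}

We call $A$ {\it localized} at $r$ with size $m$ if $\|A\|\le m$ and the
partial trace onto the ball of radius $R$ about $r$ changes $A$ by at most
$me^{-cR}$. A {\it short-ranged sum} is a sum over $r$ of neutral operators
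localized at $r$ with bounded sizes. Infinite sums enter only through their
commutators. Writing each localized operator as a telescoping sum over balls
gives two standard facts. The commutator of a short-ranged sum with a
localized operator is localized. Its commutator with an operator $B$ in a ball
of radius $R$ has norm at most $C(1+R)^2\|B\|$.

Once $S_y$ has been constructed, it will follow from Eq.~(\ref{plateau}) that
\begin{equation}
K_\infty=H_\infty-\hat\mu-\sum_y\xi_yS_y
\end{equation}
is short-ranged, uniformly in $V$. Let $A$ be localized at $r$ with bounded
size, and let $A'$ be its partial trace onto the ball of radius $L(r)>0$. By
telescoping and by Eq.~(\ref{drop}),
\begin{equation}
\|A-A'\|+\|[K_\infty,A-A']\|\le Ce^{-cL(r)},\qquad
\langle B'[K,A']\rangle=\langle B'[K_\infty,A']\rangle
\label{bulk}
\end{equation}
for any $B'$ in the sample. This is the only way in which the edges enter the
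proof of Eq.~(\ref{main}).

\subsection{Expansion in particles and holes}

On two copies of the one-electron space define
$\Pi=(1-P)\oplus P^*$, $\omega=|h_0|\oplus|h_0|^*$, and $q=1\oplus(-1)$, where
the asterisk is complex conjugation. The range of $\Pi$ consists of the
particles and holes of the Fermi sea. They have charge $q$ and energy
$\omega\ge\Delta$. The kernels of $\Pi$ and $\omega$ decay exponentially
\cite{CT}.

When $\nu\ne0$ these excitations have no exponentially localized orthonormal
basis, so we embed them in a larger space which has one. (Auxiliary modes were
used for a similar purpose by Hastings \cite{Hastings}.) For
$a\in{\mathbb Z}^2$ let {\it cell} $a$ be the square of side $2\ell$ centered
at $\ell a$. Define $\zeta_a(r)=\prod_{i=1,2}\cos[\pi(r_i-\ell a_i)/2\ell]$ in
the cell and $\zeta_a=0$ outside, so that $\sum_a\zeta_a^2=1$. Give every cell
its own copy of the particle and hole orbitals on its sites, $M$ in all. The
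map ${\cal V}f=(\zeta_af)_a$ is an isometry into the direct sum of these
spaces, and $F={\cal V}\Pi{\cal V}^\dagger$ projects on the true excitations.
Let $d(v)$ be the annihilation operators on the direct sum. The operators
$b(v)=d(Fv)$ and their adjoints generate the electron algebra, and the vacuum
$\langle\cdot\rangle_0$ of the $d$'s is the Fermi sea.

For a one-body operator $k$ on the direct sum, let $\|k\|_\kappa$ be the
supremum of the row and column sums of $\|k_{aa'}\|e^{\kappa|a-a'|}$. Let
$\omega_a\ge\Delta$ be the restriction of $\omega$ to cell $a$, and
$\omega_c=\bigoplus_a\omega_a$. The operator
$k_1={\cal V}\omega\Pi{\cal V}^\dagger-\omega_cF$ has blocks
$[\zeta_a,\omega]\Pi\zeta_{a'}$, restricted to cell $a$. Since
$|\nabla\zeta_a|\le C/\ell$, we have $\|k_1\|_{20}\le C/\ell$ and
$\|F\|_{20}\le C$ for all large $\ell$. Thus
\begin{equation}
\omega'={\cal V}\omega\Pi{\cal V}^\dagger+(1-F)\omega_c(1-F)
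=\omega_c+k_1+k_1^\dagger(1-F)
\end{equation}
is close to $\omega_c$. It commutes with $F$, and its second quantization acts
on electron operators as $H_0$ does. We now fix $\ell$ so large that
\begin{equation}
\|\omega'-\omega_c\|_{20}\le\epsilon\equiv(\Delta-g)/8 ,
\end{equation}
and so that the kernels above, measured in cells, decay much faster than
$e^{-20|a-a'|}$. From here on constants may depend on $\ell$ and $M$.

A {\it monomial} is a product
$d^\dagger(v_1)\cdots d^\dagger(v_p)d(v_1')\cdots d(v_{p'}')$ of at least one
factor, or {\it leg}. Each vector has unit length, lies in one cell, and has
definite charge. The {\it shape} $s$ of a monomial lists the numbers of
creation and annihilation legs of each charge in each cell. A sum of monomials
has a unique decomposition $A=\sum_sA_s$. Let $|A_s|$ be the least sum of
absolute values of the coefficients with which $A_s$ can be written in
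monomials of shape $s$. Let $n(s)$ be the number of legs. For a set of cells
$Z$, let $\tau_Z(s)$ be the least number of cells in a connected set which
contains those of $s$ and meets $Z$. For $1\le\kappa\le20$ define
\begin{equation}
\|A\|_{\kappa,Z}=\sup_a\sum_{s\ni a}|A_s|\,M^{n(s)}e^{\kappa\tau_Z(s)} .
\label{norm}
\end{equation}
We omit $Z$ when it is the whole plane. Constant terms are not counted. We
write $nA=\sum_sn(s)A_s$. The exclusion principle gives $n(s)\le2M\tau(s)$,
and hence $\|nA\|_{\kappa-\delta,Z}\le C\delta^{-1}\|A\|_{\kappa,Z}$.

Let $A^+$ be the part of $A$ with only creation legs, $A^-$ the part with only
annihilation legs, and $A^{\rm mix}$ the rest. Call $A$ {\it physical} if it
is unchanged when $F$ is applied to every leg. This property is preserved by
commutators, by adjoints, and by taking the three parts. In a physical sum we
may replace every $d$ by $b$, and then assign each shape to one of its cells.
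This shows that a neutral physical sum of finite norm (\ref{norm}) is a
short-ranged sum $\sum_aA_a$ of electron operators, with sizes at most
$C\|A\|_{1,Z}\,e^{-c\,{\rm dist}(a,Z)}$. Likewise a physical sum with $Z$ a
single cell is localized there.

We need three estimates. For $A$ even in the legs, $k$ a Hermitian one-body
operator commuting with $q$ (with second quantization $d\Gamma(k)$),
$D=D^{\rm mix}$ even, and $T=T^+$,
\begin{subequations}
\begin{align}
\|[A,B]\|_{\kappa,Z}&\le2\|nA\|_\kappa\|B\|_{\kappa,Z}
 +2\|A\|_\kappa\|nB\|_{\kappa,Z},\label{ea}\\
\|[d\Gamma(k),B]\|_{\kappa,Z}&\le2\|k\|_\kappa\|nB\|_{\kappa,Z},\label{eb}\\
\|[D,T]^+\|_{\kappa,Z}&\le2\|D\|_\kappa\|nT\|_{\kappa,Z}.\label{ec}
\end{align}
\end{subequations}

To prove these, consider two monomials with $m$ cells in common. If $m=0$
they do not contribute to the commutator. Otherwise we normal order their
product by Wick's theorem. Each of at most $Mm$ annihilation legs is either
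left alone or contracted with one of at most $M$ creation legs. A contraction
has modulus at most one and lowers $M^n$ by $M^2$. The sum over contractions
therefore costs at most $(1+1/M)^{Mm}\le e^m$. On the other hand every
resulting shape has $\tau_Z\le\tau(s)+\tau_Z(s')-m$, which gains
$e^{-\kappa m}$. So the total weight of the product is at most the product of
the weights.

A resulting shape can contain the cell $a$ only if $s$ or $s'$ does. If $s$
does, we sum over $s'$ through one of the at most $n(s)$ cells of $s$, and
similarly with the roles reversed. This gives Eq.~(\ref{ea}). In
Eq.~(\ref{ec}) all the annihilation legs of $s$ must be contracted. The shape
$s'$ must then contain the cell of the last of them, and the factor $n(s)$ is
absent. Note also that $[D,T]^-=0$, since the creation legs of $D$ survive.
In Eq.~(\ref{eb}) one leg moves from $a'$ to $a''$, which raises $\tau_Z$ by
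at most $|a'-a''|$. The two terms arise according as $a$ is the cell of the
moved leg or of another.

Applying Eq.~(\ref{ea}) $m$ times, with a loss $\delta/m$ of $\kappa$ each
time, gives
\begin{equation}
\frac1{m!}\|({\rm ad}\,G)^mB\|_{\kappa-\delta,Z}
\le\big(C\|G\|_\kappa/\delta\big)^m\|B\|_{\kappa,Z},
\label{series}
\end{equation}
where $({\rm ad}\,G)B=[G,B]$.

Finally we consider potentials. Split $\hat f=\hat f^{\rm d}+\hat f^{\rm od}$,
where $\hat f^{\rm d}$ is the second quantization of $PfP+(1-P)f(1-P)$. Up to
a constant $\hat f^{\rm d}=d\Gamma(FqfF)$, so it leaves the Fermi sea
invariant. The part $\hat f^{\rm od}$ creates and destroys pairs, with kernel
$(1-P)[f,P]$. Let $Z_y$ be the row of cells at which $\theta_y(\ell a)$ jumps.
The decay of $P$ gives
\begin{equation}
\|{\textstyle\sum_r}W_r\|_{20}\le C\lambda,\quad
\|\hat\phi^{\rm od}\|_{20}\le CE,\quad
\|\Theta_y^{\rm od}\|_{20,Z_y}\le C,\quad
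\|\hat f^{\rm d}\|_{20}\le C\sup|f| .
\end{equation}
On physical sums $\hat f^{\rm d}$ acts like the second quantization of
\begin{equation}
FqfF+(1-F)qf(1-F)=qf(\ell a)+\big\{q[f-f(\ell a)]-q[F,[F,f]]\big\}.
\end{equation}
The first term on the right multiplies each monomial by a number. For a
neutral monomial and $f=\phi$ this number is at most $E\ell\,n(s)\tau(s)$. For
$f=\theta_y$ it is at most $n(s)$, and it vanishes unless $s$ straddles $Z_y$,
in which case $\tau_{Z_y}(s)=\tau(s)$. The term in braces has norm at most
$CE$ for $f=\phi$. For $f=\theta_y$ its blocks decay away from $Z_y$. Treating
it as in Eq.~(\ref{eb}), we find for neutral physical $A$ and $\delta\le1$
\begin{equation}
\|[\hat\phi^{\rm d},A]\|_{\kappa-\delta}\le\frac{CE}\delta\|nA\|_\kappa,\qquad
\|[\Theta_y^{\rm d},A]\|_{\kappa,Z_y}\le C\|nA\|_\kappa .
\label{pot}
\end{equation}
The estimates for $\Theta_y$ hold also for $\Xi_x$, with a column of cells
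$Z_x'$.

\subsection{Dressed charges}
\label{dress}

Let $D=D^{\rm mix}$ and $B=B^+$ be neutral and physical, with
$\|D\|_\kappa\le\epsilon$. We claim that there is a neutral physical $T=T^+$
with
\begin{equation}
[H_0,T]+[D,T]^+=B,\qquad \|nT\|_{\kappa,Z}\le\frac2\Delta\|B\|_{\kappa,Z}.
\label{hom}
\end{equation}
Equations of this kind go back to Kirkwood and Thomas \cite{KT}. What matters
here is that nothing is lost in $\kappa$.

On a shape with only creation legs, the inverse of
${\rm ad}\,d\Gamma(\omega_c)$ is found by applying $e^{-t\omega_a}$ to every
leg and integrating over $t>0$. Its norm is at most $1/n(s)\Delta$. By
Eqs.~(\ref{eb}) and (\ref{ec}), the terms $\omega'-\omega_c$ and $D$
contribute at most
$4\epsilon\|nT\|_{\kappa,Z}\le\frac12\Delta\|nT\|_{\kappa,Z}$. The Neumann
series therefore converges and gives the bound. To see that $T$ is physical,
sum the series in $\omega'-\omega_c$ first. The resulting inverse commutes
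with applying $F$ to all legs, because $\omega'$ commutes with $F$. Each term
of the remaining series in $D$ is then physical.

We now make a sequence of transformations, in the manner of
Refs.~\cite{ADHH,BHM}. At step $j$ the Hamiltonian is
\begin{equation}
H_j=H_0+\hat\phi^{\rm d}+D_j+Y_j ,
\end{equation}
with $D_j=D_j^{\rm mix}$ and $Y_j=Y_j^++Y_j^-$ Hermitian, neutral, and
physical. Step zero is $H_\infty$, with $\kappa_0=20$. Put
$\varrho_j=\|Y_j\|_{\kappa_j}$, so that
$\varrho_0+\|D_0\|_{\kappa_0}\le C\lambda$. Solve Eq.~(\ref{hom}) with $D=D_j$
and $B=Y_j^+$, and set $G_j=T-T^\dagger$. Then
$\|nG_j\|_{\kappa_j}\le C\varrho_j$, and
\begin{equation}
[G_j,H_j]=-Y_j+[G_j,D_j]^{\rm mix}+[G_j,\hat\phi^{\rm d}]+[G_j,Y_j].
\end{equation}
By Eqs.~(\ref{ea}) and (\ref{pot}), after a loss $\delta_j\le1$ of $\kappa$
the last three terms are bounded by $C\varrho_j/\delta_j$,
$CE\varrho_j/\delta_j$, and $C\varrho_j^2/\delta_j$.

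In the next Hamiltonian $e^{{\rm ad}\,G_j}H_j$ the term $Y_j$ cancels. By
Eq.~(\ref{series}), the second and higher commutators add up to at most
$C\varrho_j^2/\delta_j^2$ after a further loss $\delta_j$, provided that
$\varrho_j/\delta_j$ is small. Collect the mixed terms in $D_{j+1}$ and the
others in $Y_{j+1}$. With $\kappa_{j+1}=\kappa_j-2\delta_j$ we obtain
\begin{equation}
\varrho_{j+1}\le C_1\Big(\frac E{\delta_j}+\frac{\varrho_j}{\delta_j^2}\Big)\varrho_j,
\qquad
\|D_{j+1}-D_j\|_{\kappa_{j+1}}\le C_1\frac{\varrho_j}{\delta_j}.
\end{equation}
The interaction thus enters only through the quadratic term, and only the
field limits the number of steps. Choose
\begin{equation}
\delta_j=4C_1E+2^{-j/2}/16,\qquad j<j_*=\lfloor1/(16C_1E)\rfloor .
\end{equation}
If $\varrho_j\le2^{-j}\varrho_0$, then
$\varrho_j/\delta_j^2\le256\varrho_0$, and for small $\lambda_0$ we get
$\varrho_{j+1}\le\varrho_j/2$. Also
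$\sum_j\varrho_j/\delta_j\le C\varrho_0$, so that
$\|D_j\|_{\kappa_j}\le C\lambda\le\epsilon$ throughout. The total loss
$2\sum_j\delta_j$ is less than one. The induction therefore runs to $j_*$.

Each $G_j$ is a short-ranged anti-Hermitian sum, and generates an automorphism
of the electron algebra. Their product
$\alpha=e^{{\rm ad}\,G_{j_*-1}}\cdots e^{{\rm ad}\,G_0}$ satisfies
\begin{equation}
\alpha(H_\infty)=H_0+\hat\phi^{\rm d}+D+Y,\qquad
\|D\|_{19}\le C\lambda,\qquad\|Y\|_{19}\le Ce^{-c/E}.
\label{normal}
\end{equation}
Next use Eq.~(\ref{series}) for the $j$th factor with $\delta=2^{-j/2}/4$.
These losses add up to less than one, and $\sum_j2^{j/2}\varrho_j\le C\lambda$.
Hence $\alpha$, its inverse, and all partial products, with fractional steps
allowed, obey
\begin{equation}
\|\alpha^{\pm1}(B)\|_{\kappa-1,Z}\le2\|B\|_{\kappa,Z},\qquad2\le\kappa\le19 .
\label{alpha}
\end{equation}

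We can now define $S_y$. Let $\sigma_s$, $0\le s\le j_*$, run from the
identity to $\alpha^{-1}$ according to
$\partial_s\sigma_s(B)=[G(s),\sigma_s(B)]$. Here $G(s)$ takes the values
$-G_{j_*-1},\dots,-G_0$ in turn on unit intervals. Put
\begin{equation}
S(s)=\sigma_s(\Theta_y^{\rm d})-\Theta_y
=-\Theta_y^{\rm od}
+\int_0^sds'\,\sigma_s\sigma_{s'}^{-1}\big([G(s'),\Theta_y^{\rm d}]\big),
\end{equation}
and $S_y=S(j_*)$. Equations (\ref{pot}) and (\ref{alpha}) give
$\|S(s)\|_{18,Z_y}\le C$, which is the decay promised in section~II. Since
$\Theta_y+S_y=\alpha^{-1}(\Theta_y^{\rm d})$,
\begin{equation}
\alpha(K_\infty)=H_0+D'+Y,\qquad D'=D+\hat\phi^{\rm d}-\hat\mu^{\rm d}.
\label{Knormal}
\end{equation}
The large potential has cancelled. The term $D'$ is mixed, and by
Eq.~(\ref{plateau}) we have $\|D'\|_{19}\le C\lambda\le\epsilon$.

\subsection{Occupancies}

Write $\langle A\rangle_*=\langle\alpha^{-1}(A)\rangle$ and
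$\eta_a=\eta(\ell a)$. Let $u_a^2\le1$ be the largest value of
$\langle b^\dagger(v)b(v)\rangle_*$ over unit vectors in cell $a$. We will
show that
\begin{equation}
u_a^2\le C\eta_a .
\label{occ}
\end{equation}

Let $v$ attain the maximum, and write $b=b(v)$. Since $v$ is an eigenvector of
the one-body density matrix of the cell,
$\langle b^\dagger b(\omega_av)\rangle_*\ge\Delta u_a^2$. Now
$[b,H_0]=b(\omega'v)$. Also, every term of $[b,D']$ ends in an annihilation
leg, because $D'$ is mixed. The Schwarz inequality and Eq.~(\ref{Knormal})
therefore give
\begin{equation}
{\rm Re}\,\langle b^\dagger[b,\alpha(K_\infty)]\rangle_*
\ge\Delta u_a^2-u_a\sum_{a'}\gamma_{aa'}u_{a'}-Cu_ae^{-c/E}.
\label{lower}
\end{equation}
The coefficients $\gamma_{aa'}\ge0$ come from $\omega'-\omega_c$ and from
$D'$, and satisfy $\sum_{a'}\gamma_{aa'}e^{|a-a'|}\le2\epsilon$.

An upper bound comes from the energy-entropy balance inequality \cite{BR}. For
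any $B$ in the sample with $\|B\|\le1$,
\begin{equation}
\beta\langle B^\dagger[B,K]\rangle\le
\langle B^\dagger B\rangle\ln\big(1/\langle B^\dagger B\rangle\big).
\end{equation}
(This is Jensen's inequality for
$\langle BB^\dagger\rangle/\langle B^\dagger B\rangle$, written in an
eigenbasis of $K$.) Thus either $\langle B^\dagger B\rangle\le e^{-\beta g}$,
or else $\langle B^\dagger[B,K]\rangle\le g\langle B^\dagger B\rangle$. Take
for $B$ the partial trace of $\alpha^{-1}(b)$ onto the ball of radius
$L(\ell a)$, and use Eq.~(\ref{bulk}). In the first case Eq.~(\ref{occ}) holds
at $a$, as it does trivially if $L(\ell a)=0$. In the second,
Eq.~(\ref{lower}) gives
\begin{equation}
(\Delta-g)u_a^2\le u_a\Big(\sum_{a'}\gamma_{aa'}u_{a'}+Ce^{-c/E}\Big)
+Ce^{-cL(\ell a)} .
\end{equation}
So in every case
\begin{equation}
u_a\le C\eta_a^{1/2}+\frac1{\Delta-g}\sum_{a'}\gamma_{aa'}u_{a'} .
\end{equation}
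The depth changes by at most one per lattice step. For small $c$ we therefore
have $\eta_{a'}\le e^{|a-a'|}\eta_a$. The number
$U=\sup_au_a\eta_a^{-1/2}$ is finite and obeys $U\le C+U/4$, which proves
Eq.~(\ref{occ}).

It follows that $\rho$ is close to the transformed Fermi sea in the bulk. If
$A$ is neutral and physical, with $\|A\|_{4,\{a\}}\le C$, then
\begin{equation}
|\langle A\rangle_*-\langle A\rangle_0|\le C\eta_a .
\label{close}
\end{equation}
Indeed, $\langle A\rangle_0$ is the constant term of $A$. A mixed monomial
whose first and last legs are in $a'$ and $a''$ has expectation at most
$u_{a'}u_{a''}\le C\eta_ae^{\tau_{\{a\}}(s)}$. Any mixed sum with bounded
$\|\cdot\|_{3,\{a\}}$ thus contributes $O(\eta_a)$. For $A^+$ we solve
Eq.~(\ref{hom}) with $D'$ and $B=A^+$, and obtain
\begin{equation}
A^+=[\alpha(K_\infty),T]-[D',T]^{\rm mix}-[Y,T].
\end{equation}
The first term has expectation $O(e^{-cL(\ell a)})$ by Eq.~(\ref{bulk}),
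because $\rho$ commutes with $K$. The second is mixed, and the third is
$O(e^{-c/E})$. The part $A^-$ is handled by taking adjoints.

\subsection{Calculating the current}

In the finite sample $\langle[K,\Xi_x]\rangle=0$ exactly. The bare charges
commute with $\Xi_x$, and so does ${\cal E}_\Lambda$ in the sense that
$[{\cal E}_\Lambda A,\Xi_x]={\cal E}_\Lambda[A,\Xi_x]$. Hence
\begin{equation}
I_x=\sum_y\xi_y\langle J_{xy}\rangle,\qquad J_{xy}=i[S_y,\Xi_x].
\label{IJ}
\end{equation}
The total current has been reduced to operators at the crossings of the cross
section with the lines of the strip.

Here $J_{xy}$ means $\sum_ai[S_{y,a},\Xi_x]$, summed over the localized pieces
of $S_y$. This converges in norm, since the pieces decay away from one line
and, being neutral, their commutators with $\Xi_x$ decay away from the other.
It does not depend on how $S_y$ is divided into such pieces. Two choices could
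differ only by a constant, and both have zero normalized trace.

By Eqs.~(\ref{ea}), (\ref{eb}), and (\ref{pot}), $J_{xy}$ is bounded in both
$\|\cdot\|_{17,Z_y}$ and $\|\cdot\|_{17,Z_x'}$. If $a$ is the cell where $Z_y$
and $Z_x'$ cross, then $\tau_{\{a\}}\le3\max(\tau_{Z_y},\tau_{Z_x'})$. Thus
$\|J_{xy}\|_{5,\{a\}}\le C$, and Eqs.~(\ref{alpha}) and (\ref{close}) give
\begin{equation}
|\langle J_{xy}\rangle-\langle\alpha(J_{xy})\rangle_0|\le C\eta(x,y).
\label{Jclose}
\end{equation}

It remains to evaluate $\langle\alpha(J_{xy})\rangle_0$. We use the invariance
argument of Kapustin and Sopenko \cite{KSop} (see also Ref.~\cite{Wesle}). Let
$\langle B\rangle_{(s)}=\langle\sigma_s^{-1}(B)\rangle_0$ and
$Q(s)=\Theta_y+S(s)=\sigma_s(\Theta_y^{\rm d})$. Because $\Theta_y^{\rm d}$
leaves the Fermi sea invariant, $\langle[B,Q(s)]\rangle_{(s)}=0$ for every
localized $B$. Write $G(s)=\sum_aG_{(a)}$ in localized pieces, so that
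$\partial_sS=\sum_a[G_{(a)},Q]$. The Jacobi identity, with
$[\Theta_y,\Xi_x]=0$, gives
\begin{align}
\frac d{ds}\big\langle[S,\Xi_x]\big\rangle_{(s)}
&=\sum_a\big\langle[[G_{(a)},Q],\Xi_x]-[G_{(a)},[S,\Xi_x]]\big\rangle_{(s)}
\nonumber\\
&=\sum_a\big\langle[[G_{(a)},\Xi_x],Q]\big\rangle_{(s)}=0 .
\end{align}
All these sums converge absolutely, since their terms decay away from the
crossing. We may therefore set $s=0$, where $S=-\Theta_y^{\rm od}$. The
one-electron operator $[\theta_y^{\rm od},\chi_x]$ has a summable kernel, and
\begin{equation}
P[\theta_y^{\rm od},\chi_x]P
=P\theta_y(1-P)\chi_xP-P\chi_x(1-P)\theta_yP
=-P\big[[P,\theta_y],[P,\chi_x]\big]P .
\end{equation}
Comparison with Eq.~(\ref{chern}) shows that
$\langle\alpha(J_{xy})\rangle_0=\nu/2\pi$ exactly. Together with
Eqs.~(\ref{IJ}) and (\ref{Jclose}), this proves Eq.~(\ref{main}).

\subsection{Calculating the lifetime}

Both $\rho$ and $H$ commute with $N$, so we may take $A$ neutral. Let $B$ be
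a neutral operator of the sample in the ball of radius $R$ about
$r=(x_0,y_0)$. From $\langle[K,B]\rangle=0$ and Eq.~(\ref{drop}),
\begin{equation}
\langle[H,B]\rangle=\sum_y\xi_y\,\langle[\Theta_y+S_y,B]\rangle .
\label{rate}
\end{equation}
The lines with $|y-y_0|>2R$ contribute at most $C\|B\|e^{-cR}$ in total. Each
of the others contributes at most $C(1+R)^2\|B\|$. So Eq.~(\ref{rate}) is
never larger than $C(1+R)^3\|B\|$.

For $R\le L'(r)/4$ we can do much better. If $L'(r)$ is the distance to
$\Sigma$, there are no lines of the second kind. Otherwise $L'(r)=L(r)$, and
we write
\begin{equation}
\Theta_y+S_y=\sum_iq_i\,\theta_y(r_i)\,\tilde n_i,\qquad
\tilde n_i=\alpha^{-1}\big(b^\dagger(e_i)b(e_i)\big),
\end{equation}
where $e_i$ runs over the site orbitals of all the cells. Each $\tilde n_i$ is
localized at $r_i$, so the terms with $|r_i-r|>2R$ contribute
$C\|B\|e^{-cR}$. For the rest,
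$|\langle[\tilde n_i,B]\rangle|\le2\|B\|\langle\tilde n_i\rangle^{1/2}$, to
which Eq.~(\ref{occ}) applies. With $z=\min\{\beta,1/E,L'(r)\}$ we find in
both cases
\begin{equation}
|\langle[H,B]\rangle|\le C\|B\|\big[(1+R)^3e^{-cz}+e^{-cR}\big].
\label{rate2}
\end{equation}

By the Lieb-Robinson bound, which is unaffected by on-site potentials
\cite{NSY}, $A(t')$ differs from its partial trace onto the ball of radius $R$
by at most $Ce^{-c(R-v_0|t'|)}$, for some velocity $v_0$. Choose
$R_0=2v_0|t|+z/8$. This is at most $L'(r)/4$ when $|t|\le cL'(r)$. For
$|t'|\le|t|$, write $A(t')$ as its partial trace onto the ball of radius $R_0$
plus a telescoping sum over larger balls. Apply Eq.~(\ref{rate2}) to the first
term and the crude bound to the others. The result is
$|\langle[H,A(t')]\rangle|\le C(1+|t|)^3e^{-cz}$, and integration over $t'$
gives Eq.~(\ref{life}).

\section{Discussion}

\subsection{Density matrix}

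The maximum entropy principle does not say which constraints to use, and
Eqs.~(\ref{masses}) and (\ref{main}) show how much depends on the choice. We
have chosen quantities that the insulating bulk nearly conserves, and have
checked the choice by proving that the resulting state lasts. The current is
then a consequence. Constraints on the conserved charges of two edges were
used in an effective field theory by Alekseev, Cheianov, and Fr\"ohlich
\cite{ACF}. A position-dependent electrochemical potential, together with an
assumed local Ohm's law, underlies the Hall bar model of G\"uven and Gerhardts
\cite{GG}. Equation (\ref{rho}) is a microscopic state with both features. It
covers a current carried by the edges ($\phi$ flat and $V$ small), a current
carried by the bulk ($\phi=\mu$), and mixtures of the two.

Our state also bears on the objection of Ref.~\cite{JH} to reservoirs. By
Eq.~(\ref{edge}), the exponent near each edge is that of a grand canonical
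ensemble with chemical potential $\mu_\pm$. What fails at large voltage is the
further assumption that a reservoir fills every state below its chemical
potential, wherever that state may be. For $V\gg\Delta$, filled states on one
side of the bar lie far above empty states on the other, as Van Son and
Klapwijk supposed \cite{VSK}. Equation (\ref{life}) shows that in a large
sample this arrangement survives for a time exponentially long in the smaller
of $\beta$ and $1/E$.

\subsection{Range of validity}

We have assumed a spectral gap, and interactions that are weak and of finite
range. A mobility gap and unscreened Coulomb forces are not covered, and
$\phi$ is given rather than found self-consistently. The theorem of
Ref.~\cite{Wesle} allows interactions with rapidly decaying tails and assumes
only a gapped ground state, so it would apply also to strongly interacting
systems for which a gap could be established. Our improvement concerns weak
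interactions, which is where the gap is known to exist
\cite{Hastings,DRS,Butterfly}.

We have not modeled the source and drain, and have not shown that a sample
driven through real contacts relaxes to Eq.~(\ref{rho}). For the same reason
Eq.~(\ref{life}) stops at times proportional to $L'(r)$. Finally, our results
are upper bounds. The two leading terms of Eq.~(\ref{example}) have the forms
expected from thermal activation and from Zener tunneling, but we have not
proved matching lower bounds, and our constants are too crude to predict a
breakdown field.

\end{document}
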